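\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Square root polynomials of minimal degree]{Square root polynomials of minimal degree over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya and Kopparty proved that a polynomial which computes square roots modulo a prime $p\equiv 1\pmod 4$ has degree at least $(p-1)/3$, while the best known infinite family has degree about $3p/8$. We close this gap. For $p>5$ the degree is at least $3(p-1)/8$, and if $p\equiv 5\pmod 8$ the minimum is exactly $(3p+1)/8$, the degree of the Tonelli--Shanks polynomial. For large $p$, the four Tonelli--Shanks polynomials of a prime $p\equiv5\pmod 8$ are the only square root polynomials of degree below $(3/8+\varepsilon_0)p$, where $\varepsilon_0>0$ is absolute. We also show that the constant $3/8$ persists when $o(p)$ errors are allowed.
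\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be an odd prime. A polynomial $f\in\F_p[X]$ is a {\it square root polynomial} if $f(a)^2=a$ for every nonzero square $a\in\F_p$. Each choice of signs for the $(p-1)/2$ square roots is interpolated by exactly one such polynomial of degree less than $(p-1)/2$. How far can a good choice of signs lower the degree?

For $p\equiv3\pmod4$ the classical formula $X^{(p+1)/4}$ is optimal, because $f^2-X$ has at least $(p-1)/2$ roots. For $p\equiv1\pmod4$ the first nontrivial lower bound is due to Kedlaya and Kopparty \cite{KK24}. They proved that $\deg f\ge(p-1)/3$, and that nearly the same bound holds if $f$ may fail on a small proportion of the squares. The subject was taken up again by Chnaras and Kupinsky \cite{CK25}, where the lower bound is still $(p-1)/3$.

Upper bounds come from the Tonelli--Shanks algorithm, whose polynomial form was studied by Agou, Del\'eglise and Nicolas \cite{ADN03}. If $p\equiv5\pmod 8$ and $i\in\F_p$ satisfies $i^2=-1$, then
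\begin{equation}\label{E:TS}
T_i(X)=\frac{1-i}{2}\,X^{(3p+1)/8}+\frac{1+i}{2}\,X^{(p+3)/8}
\end{equation}
is a square root polynomial. Indeed $T_i(a)$ equals $a^{(p+3)/8}$ or $ia^{(p+3)/8}$ according as $a^{(p-1)/4}$ is $1$ or $-1$. These results leave the following problem open.

\begin{problem}\label{Pr:main}
Find the largest $\gamma\in[1/3,3/8]$ such that square root polynomials modulo primes $p\equiv1\pmod4$ have degree at least $(\gamma-o(1))p$. Does $T_i$ have the least possible degree?
\end{problem}

\begin{notation}\label{N:main}
Let $d(p)$ be the least degree of a square root polynomial modulo $p$. For $p\equiv5\pmod8$, the {\it Tonelli--Shanks polynomials} are the four polynomials $\pm T_i$, $\pm T_{-i}$. The degree of a rational function in $t$ is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$. We write $\ord$ for the order at $t=0$, and $F'$ for $dF/dt$.
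\end{notation}

\begin{theorem}\label{T:main}
Let $p>5$ be a prime with $p\equiv1\pmod4$. Then
$$d(p)\ge\frac{3(p-1)}8.$$
If $p\equiv5\pmod 8$, then $d(p)=(3p+1)/8$.
\end{theorem}

\begin{remark}
This answers both parts of Problem \ref{Pr:main}: we have $\gamma=3/8$, and $T_i$ has minimal degree for every $p\equiv5\pmod8$ other than $5$. The exception is real, since $d(5)=1$.
\end{remark}

The Tonelli--Shanks polynomials are moreover separated from all other square root polynomials by a gap of linear size.

\begin{theorem}\label{T:gap}
There are absolute constants $\varepsilon_0>0$ and $p_0$ with the following property. Let $p>5$ be a prime with $p\equiv1\pmod 4$, and let $f$ be a square root polynomial. If $p\equiv5\pmod8$, assume that $f$ is not a Tonelli--Shanks polynomial.
\begin{enumerate}
\item If $p>p_0$, then $\deg f\ge(3/8+\varepsilon_0)p$.
\item If $f(0)=0$, then $\deg f\ge(4p+1)/10$.
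\end{enumerate}
\end{theorem}

\begin{remark}
In particular $d(p)\ge(3/8+\varepsilon_0)p$ for all large $p\equiv1\pmod8$. We do not determine $d(p)$ for these primes.
\end{remark}

Our method tolerates errors, and it gives the optimal constant in that setting too.

\begin{corollary}\label{C:robust}
Let $p\equiv1\pmod4$, and let $f\in\F_p[X]$ be nonconstant. If $f(a)^2=a$ for all but $E$ of the nonzero squares $a$, then
$$\deg f\ge\frac{3p-7}{8}-\frac{3E}{2}.$$
\end{corollary}

If $f$ is a square root polynomial, then $g(t)=f(t^2)/t$ takes only the values $\pm1$ on $\F_p^*$. The closest earlier result on such functions is due to Bir\'o \cite{Bir00}. He showed that a nonconstant {\it polynomial} with two values on $\F_p^*$ has degree at least $3(p-1)/4$, unless it is a polynomial in $t^{(p-1)/2}$ or in $t^{(p-1)/3}$. This implies the lower bound of Theorem \ref{T:main} for those $f$ with $f(0)=0$. It gives nothing when $f(0)\neq0$, since $g$ then has a pole and the reduced polynomial with the same values has degree $p-2$. Nor does it allow errors.

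Like Kedlaya and Kopparty, we begin by differentiating the relation that expresses the interpolation condition. One differentiation leads to the constant $1/3$. To go further we construct an explicit differential polynomial $C$ of higher order. It has few poles, its degree becomes negative at the threshold $3/8$, and its leading coefficient is a product of linear forms in $\deg g$. Differential equations for polynomials with prescribed values are also central to the list decoding algorithm of \cite{BCPZZ26}, where they are found by counting dimensions. Here we need the equation explicitly, in order to show that it cannot be satisfied. Our proofs use none of the results cited above.

Section 2 constructs $C$, computes its leading coefficient, and derives a version of Bir\'o's degree bound which allows a pole and errors (Theorem \ref{T:two}). Section 3 treats square root polynomials with $f(0)\ne0$, by comparing expansions at $0$ and at $\infty$. Section 4 treats those with $f(0)=0$. In Section 5 we deduce Theorems \ref{T:main} and \ref{T:gap} and Corollary \ref{C:robust}.

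\section{Degrees of two-valued functions}

In this section $p\ge5$, and $g\in t^{-1}\F_p[t]$ has degree $n\ge1$ and leading coefficient $\ell$.

\subsection{Differential identities}

Put $u=t-t^p$, so that $u'=1$. Define successively
\begin{equation}\label{E:def}
\begin{gathered}
w=\frac{g^2-1}{u},\qquad q=gw'-2wg',\qquad s=3qw'-2wq',\qquad r=9s-12q'',\\
C=20(q')^2+qr,\qquad H=r(r+40q'')-20q'r'.
\end{gathered}
\end{equation}
Only the first of these definitions involves a division.

\begin{lemma}\label{L:id}
We have
\begin{gather}
uq=2g'-gw,\label{E:q}\\
\boxed{Cw^2+6(2sq'-qs')\,w+s^2=9q^4,}\label{E:C}\\
qH=C(r+40q'')-20q'C'.\label{E:H}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $g^2=1+uw$ gives $2gg'=w+uw'$. Hence
\begin{align*}
uq&=g(2gg'-w)-2(g^2-1)g'=2g'-gw,\\
gq&=(1+uw)w'-w(w+uw')=w'-w^2.
\end{align*}
The first line is \eqref{E:q}. Write $F=w'-w^2$. By the second line $q^2g=qF$ and $q^2g'=qF'-q'F$. Multiplying the definition of $q$ by $q^2$, we obtain
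\begin{equation}\label{E:cube}
q^3=qFw'-2w(qF'-q'F)=q(w')^2-2qww''+2q'ww'+sw^2.
\end{equation}
Since $s'=3qw''+q'w'-2wq''$, the three terms on the left of \eqref{E:C} are
\begin{align*}
Cw^2&=9qsw^2+20(q')^2w^2-12qq''w^2,\\
6(2sq'-qs')w&=30qq'ww'-18q^2ww''-24(q')^2w^2+12qq''w^2,\\
s^2&=9q^2(w')^2-12qq'ww'+4(q')^2w^2.
\end{align*}
Their sum is $9q$ times the right side of \eqref{E:cube}, which proves \eqref{E:C}. Finally $C'=q'(r+40q'')+qr'$, and substituting this and $C=20(q')^2+qr$ gives \eqref{E:H}.
\end{proof}

\subsection{Product formula for a leading coefficient}

Set
$$m=2n-p,\qquad k=3n-2p.$$
In this subsection, dots stand for terms of lower degree in the expansion at $t=\infty$.

\begin{lemma}\label{L:deg}
Suppose $(p-1)/2<n<p-1$. Then
\begin{gather*}
w=-\ell^2t^m+\cdots,\qquad q=-\ell^3t^k+\cdots,\qquad \frac sq=-\frac49\,k(2k+3)\,t^{-2}+\cdots,\\
\deg C\le\max(4n-3p-3,\ 8n-6p),\qquad \deg H\le\deg C-2.
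\end{gather*}
\end{lemma}

\begin{proof}
The hypothesis gives $m\ge1$ and $k<m-1$. The formula for $w$ is immediate. That for $q$ follows from \eqref{E:q}, because $\deg(gw)=3n-p>n-1$.

We claim that $\deg s\le k-2$. We may assume $s\ne0$. By definition $\deg s\le k+m-1$. Write \eqref{E:C} as
$$9qsw^2+6(2sq'-qs')w+s^2=\bigl(12qq''-20(q')^2\bigr)w^2+9q^4.$$
The first term on the left has degree $\deg s+k+2m$, and the other two have degree at most $\deg s+k+m-1$. The right side has degree at most $\max(2k-2+2m,4k)=2k-2+2m$. This proves the claim.

Now \eqref{E:C} gives $\deg C\le\max(2k-3-m,\,4k-2m)$, which is the stated bound. Both entries are less than $2k-2$. So the coefficient of $t^{-2}$ in
$$\frac C{q^2}=9\,\frac sq+20\Bigl(\frac{q'}q\Bigr)^2-12\,\frac{q''}q$$
is zero. As $20k^2-12k(k-1)=4k(2k+3)$, we get the formula for $s/q$. The bound for $H$ follows from \eqref{E:H} and $\deg r\le k-2$.
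\end{proof}

\begin{proposition}[Product formula]\label{P:product}
If $(p-1)/2<n<3(p-1)/4$, then
$$\boxed{C=-24\,n(2n+1)(3n+2)\,\ell^4\;t^{4n-3p-3}+\cdots.}$$
The displayed coefficient is nonzero unless $n=2(p-1)/3$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:deg},
$$6(2sq'-qs')\,w=\frac83\,k(k+2)(2k+3)\,\ell^8\,t^{2k-3+m}+\cdots.$$
We have $\deg s^2\le2k-4$, and the inequality $4n<3(p-1)$ says exactly that $4k<2k-3+m$. So $s^2$ and $9q^4$ do not contribute to \eqref{E:C} in degree $2k-3+m$ or higher. Dividing by $w^2$ gives
$$C=-\frac83\,k(k+2)(2k+3)\,\ell^4\,t^{2k-3-m}+\cdots.$$
This is the formula, since $k=3n$ in $\F_p$. The last assertion holds because $0<n<p$, $p<2n+1<2p$ and $p<3n+2<3p$.
\end{proof}

\subsection{Counting poles}

\begin{lemma}\label{L:poles}
Suppose that $g(a)^2\ne1$ for exactly $M$ elements $a\in\F_p^*$. If $q\ne0$ then $\deg q\ge-5-2M$, and if $C\ne0$ then $\deg C\ge-14-6M$. If $M=0$, all the functions in \eqref{E:def} are Laurent polynomials in $t$.
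\end{lemma}

\begin{proof}
The zeros of $u$ are the elements of $\F_p$, and they are simple. So the finite poles of $w$, and hence those of all the functions in \eqref{E:def}, lie at $0$ and at the $M$ exceptional points. At an exceptional point the pole orders of $g,w,q,s,C$ are at most $0,1,2,4,6$. At $t=0$ they are at most $1,3,5,9,14$. The degree of a nonzero rational function is at least minus the number of its finite poles, counted with multiplicity.
\end{proof}

\begin{theorem}\label{T:two}
Let $g\in t^{-1}\F_p[t]$ have degree $n\ge1$, and suppose that $g(a)=\pm1$ for all but $M$ elements $a\in\F_p^*$. Then
$$n=\frac{p-1}2,\qquad\text{or}\qquad n=\frac{2(p-1)}3,\qquad\text{or}\qquad 4n\ge3p-11-6M.$$
\end{theorem}

\begin{proof}
Assume that $n$ is neither of the first two values. We may also assume $n<3(p-1)/4$.

Suppose $n<(p-1)/2$. Then $\deg g'=n-1>\deg(gw)$, so $\deg q=n-1-p$ by \eqref{E:q}. Lemma \ref{L:poles} gives $n\ge p-4-2M$. Therefore $4n\ge3n+1\ge3p-11-6M$.

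Suppose $n>(p-1)/2$. Then $\deg C=4n-3p-3$ by Proposition \ref{P:product}, and Lemma \ref{L:poles} gives the same inequality.
\end{proof}

\begin{remark}\label{R:odd}
If $p\equiv1\pmod4$, neither $(p-1)/2$ nor $2(p-1)/3$ is an odd integer. So for odd $n$ the third alternative always holds.
\end{remark}

\section{Square root polynomials with nonzero constant term}

In Sections 3 and 4, $p\ge13$ is a prime with $p\equiv1\pmod4$, $f$ is a square root polynomial, and
$$g(t)=f(t^2)/t,\qquad n=\deg g=2\deg f-1.$$
Clearly $f$ is not constant, so $n$ is odd and positive. We may apply Section 2 with $M=0$. By Remark \ref{R:odd},
\begin{equation}\label{E:first}
4n\ge3p-11,
\end{equation}
and in particular $n>(p-1)/2$. In the present section we assume that $c=f(0)$ is nonzero.

\subsection{Expansions at the origin}

Write $g=ct^{-1}(1+\xi t^2+O(t^4))$ and $\lambda=c^{-2}$.

\begin{lemma}\label{L:origin}
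At $t=0$ we have
\begin{align*}
w&=c^2t^{-3}\bigl(1+(2\xi-\lambda)t^2+O(t^4)\bigr),\\
q&=-c^3t^{-5}\bigl(1+(3\xi+\lambda)t^2+O(t^4)\bigr),\\
s&=-c^5t^{-9}\bigl(1+(5\xi-10\lambda)t^2+O(t^4)\bigr),\\
C&=c^8t^{-14}\bigl(9+(72\xi+59\lambda)t^2+O(t^4)\bigr).
\end{align*}
Moreover $\ord H=-18$.
\end{lemma}

\begin{proof}
The first line follows from $u=t(1+O(t^4))$. Let $w_1,q_1,s_1$ be the coefficients of $t^2$ inside the first three brackets. Substitution in \eqref{E:def} gives the stated leading terms, together with $q_1=5\xi-w_1$ and $s_1=7w_1-3q_1$. Next,
\begin{align*}
9qs&=9c^8t^{-14}\bigl(1+(8\xi-9\lambda)t^2+O(t^4)\bigr),\\
20(q')^2-12qq''&=140c^6t^{-12}+O(t^{-10}),
\end{align*}
and $C$ is the sum of these. Finally $\ord r=-9$, so $r^2$ has order $-18$, while $rq''$ and $q'r'$ have order at least $-16$.
\end{proof}

\subsection{The boundary degree}

To find $d(p)$ exactly we must exclude equality in \eqref{E:first}.

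\begin{proposition}\label{P:boundary}
We have $4n\ne3p-11$.
\end{proposition}

\begin{proof}
Suppose $4n=3p-11$. By Proposition \ref{P:product}, $\deg C=-14$. Since $C$ is a Laurent polynomial of order $-14$, it is a monomial. Lemma \ref{L:origin} then gives $c^2\xi=-59/72$. Also $C'/C=-14/t$, so by \eqref{E:H}
$$\frac HC=9\,\frac sq+28\,\frac{q''}q+\frac{280}{t}\,\frac{q'}q.$$
The left side is a Laurent polynomial. We can therefore read off its coefficient of $t^{-2}$ either at $\infty$ or at $0$.

At $\infty$ we use Lemma \ref{L:deg}, with $k=3n=-33/4$ in $\F_p$. The coefficient is
$$-4k(2k+3)+28k(k-1)+280k=20k(k+12)=-\frac{2475}4.$$
At $0$ we use Lemma \ref{L:origin}. The coefficient is
$$9c^2(2\xi-11\lambda)+28\cdot30-280\cdot5=-\frac{59}{4}-99-560=-\frac{2695}4.$$
The two values differ by $55$, which is nonzero in $\F_p$ because $p\ge13$. This is a contradiction.
\end{proof}

\subsection{A gap of linear size}

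When $n$ is close to $3p/4$, the Laurent polynomials $C$ and $H$ are short, while $q$ has degree about $p/4$. We show that this is impossible. The reason is that $q'/q$ would be too close to an algebraic function of small height.

We recall some standard facts. Let $K=\overline{\F}_p(t)$. The {\it height} $h(y)$ of an element of a finite extension $K_1$ of $K$ is the degree of its polar divisor divided by $[K_1:K]$. It is subadditive on sums and products, and it is unchanged by inversion and conjugation. Suppose $p>8$ and $\delta\ge1$. Let $y$ be a root of a nonzero polynomial of degree at most $8$ over $K$ whose coefficients have height $O(\delta)$. Then the following hold.
\begin{itemize}
\item[(H1)] We have $h(y)=O(\delta)$ and $h(y')=O(\delta)$. The second bound follows by implicit differentiation of the minimal polynomial of $y$.
\item[(H2)] For every extension of $\deg$ to $K(y)$, each nonzero $x\in K(y)$ satisfies $\deg x\ge-8h(x)$.
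\item[(H3)] For all extensions of $\deg$ and $\ord$ to $K(y)$, each $x\in K(y)$ satisfies $\deg x'\le\deg x-1$ and $\ord x'\ge\ord x-1$. Indeed $K(y)/K$ is tamely ramified, so $x$ has Puiseux expansions.
\end{itemize}

\begin{proposition}\label{P:gap}
There is an absolute constant $\varepsilon_1>0$ such that $n\ge(3/4+\varepsilon_1)p$ whenever $p$ is sufficiently large.
\end{proposition}

\begin{proof}
We may assume $p>33$ and $n<p-1$. By \eqref{E:first},
\begin{equation}\label{E:km}
m>k\ge(p-33)/4>0,\qquad m-2k=3p-4n\le11.
\end{equation}
Put $\delta=\deg C+15$. Lemmas \ref{L:deg} and \ref{L:origin} and \eqref{E:first} give $1\le\delta\le8n-6p+23$. It is therefore enough to prove that $k=O(\delta)$. Here and below the implied constants are absolute.

\smallskip
\noindent{\bf Step 1: an auxiliary polynomial.}
Put $A=C'/C$ and $V=H/C$. By Lemmas \ref{L:deg} and \ref{L:origin}, the Laurent polynomials $C$ and $H$ have height $O(\delta)$. Hence so do $A$ and $V$. Also $\ord A\ge-1$ and $\ord V=-4$. Extend $d/dt$ to a derivation $\partial$ of $K[Y]$ by
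$$\partial Y=\rho,\qquad \rho=\frac{V+20AY-20Y^2}{40},$$
and define the following elements of $K[Y]$:
\begin{gather*}
\sigma=\frac{12\rho-8Y^2}{9},\qquad B=6(Y\sigma-\partial\sigma),\qquad \eta=A-\frac43Y,\\
P=\partial B-\eta B,\qquad L=A-2\eta=\frac83Y-A,\qquad \Phi=P^2-BPL-9CL^2.
\end{gather*}
Then $\Phi$ has degree at most $8$ in $Y$, and its coefficients have height $O(\delta)$.

Give $\sum F_jY^j$ the weight $\min_j(\ord F_j-2j)$. Then $\rho$ has weight $-4$, so $\partial$ lowers weights by at most $2$. Thus $\sigma,B,P,L$ have weights at least $-4,-6,-8,-2$, and $P^2-BPL$ has weight at least $-16$. If $y$ is algebraic over $K$ and $\ord y=-2$ for some extension of $\ord$, then $9CL(y)^2$ has order exactly $-18$. Hence
\begin{equation}\label{E:nonroot}
\Phi(y)\ne0\quad\text{whenever }\ord y=-2.
\end{equation}
Taking $y=t^{-2}$ shows that $\Phi\ne0$.

\smallskip
\noindent{\bf Step 2: an approximate root.}
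Write $x\approx x_1$ if $\deg(x-x_1)\le-k+O(\delta)$. Such a relation may be differentiated, and it may be multiplied by any function of degree at most $O(\delta)$. Put
$$\kappa=q'/q,\qquad \nu=Cw/q^2.$$
Then $\deg\kappa\le-1$, and $\deg\nu\le\delta$ by \eqref{E:km}. We have $r/q=C/q^2-20\kappa^2$ and $q''/q=\kappa'+\kappa^2$. So \eqref{E:H} and the definition of $r$ give
$$V=40\kappa'+20\kappa^2-20A\kappa+\frac C{q^2},\qquad 9\,\frac sq=12\kappa'-8\kappa^2+\frac C{q^2}.$$
Since $C/q^2\approx0$, we obtain in turn
\begin{equation}\label{E:approx}
\kappa'\approx\rho(\kappa),\qquad \frac sq\approx\sigma(\kappa),\qquad \frac{6(2sq'-qs')}{q^2}=6\kappa\,\frac sq-6\Bigl(\frac sq\Bigr)'\approx B(\kappa).
\end{equation}
For the rest of this step all polynomials in $Y$ are evaluated at $\kappa$. Multiplying \eqref{E:C} by $C/q^4$, and using $Cs^2/q^4\approx 0$, gives
\begin{equation}\label{E:nu}
\nu^2+B\nu\approx9C.
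\end{equation}
By the definition of $s$ we have $w'/w=2\kappa/3+s/(3qw)$, and the last term has degree less than $-m$. Hence $\nu'=(A+w'/w-2\kappa)\nu\approx\eta\nu$. The derivative of \eqref{E:nu} is therefore
$$2\eta\nu^2+(\partial B+\eta B)\nu\approx9AC.$$
Subtracting $2\eta$ times \eqref{E:nu} leaves $P\nu\approx9CL$. Now multiply \eqref{E:nu} by $P^2$ to get
$$81C^2L^2+9CBPL\approx9CP^2.$$
As $\deg C\ge-14$, we may divide by $9C$. We conclude that $\Phi(\kappa)\approx0$.

\smallskip
\noindent{\bf Step 3: a true root.}
Extend $\deg$ to an algebraic closure of $K$, and factor $\Phi$ there. Its leading coefficient has degree at least $-O(\delta)$. If $\Phi$ does not involve $Y$, then Step 2 already gives $k=O(\delta)$. Otherwise Step 2 shows that some root $y$ of $\Phi$ satisfies $\deg(\kappa-y)\le-k/8+O(\delta)$. Put
$$Z=y'-\rho(y)=(y-\kappa)'+\bigl(\kappa'-\rho(\kappa)\bigr)+\bigl(\rho(\kappa)-\rho(y)\bigr).$$
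By (H3) and \eqref{E:approx}, $\deg Z\le-k/8+O(\delta)$. By (H1), $h(Z)=O(\delta)$. If $Z\ne0$, then (H2) gives $k=O(\delta)$, as required.

It remains to exclude $Z=0$, that is,
$$40y'+20y^2-20Ay=V.$$
Extend $\ord$ to $K(y)$. By (H3), the left side has order at least $-2$ if $\ord y\ge-1$, and order $2\ord y$ otherwise. Since $\ord V=-4$, we must have $\ord y=-2$. This contradicts \eqref{E:nonroot}.
\end{proof}

\section{Square root polynomials with zero constant term}

Now assume $f(0)=0$, so that $g$ is an odd polynomial. We encode its signs in a factorization of $1-z^{p-1}$ into two lacunary factors, in the manner of R\'edei \cite{Red73}. Oddness forces the two factors to have the same degree, and this takes us past Bir\'o's constant $3/4$.

Put $N=p-1$. Assume $n<N$, and let $e=N-n$, which is odd. Define
$$\alpha=\prod_{g(a)=1}(1-az),\qquad \beta=\prod_{g(a)=-1}(1-az),\qquad D=\frac{\alpha-\beta}2,\qquad S=\frac{\alpha+\beta}2-1,$$
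where $a$ runs over $\F_p^*$. Then $\deg\alpha=\deg\beta=N/2$ and $\alpha\beta=1-z^N$. Hence $D$ and $S$ have degree at most $N/2$, and
\begin{equation}\label{E:DS}
D^2=2S+S^2+z^N.
\end{equation}
In this section $\ord$ is the order at $z=0$, and $\theta=z\,d/dz$.

\begin{lemma}\label{L:DS}
We have $\ord D=e$, $\ord S=2e$ and $4e\le N$.
\end{lemma}

\begin{proof}
For $1\le j\le e$, all exponents occurring in $t^jg(t)$ lie between $1$ and $N$, and $N$ occurs only when $j=e$. So $\sum_a g(a)a^j$ vanishes for $1\le j<e$, but not for $j=e$. Therefore
$$\frac{\theta(\alpha/\beta)}{\alpha/\beta}=-\sum_{j\ge1}\Bigl(\sum_{a\in\F_p^*}g(a)a^j\Bigr)z^j$$
has order $e$. As $e<p$, it follows that $\alpha/\beta-1$ has order $e$, and so does $D$.

We have $2e\ne N$, because $e$ is odd and $4\mid N$. Since $S(0)=0$, equation \eqref{E:DS} gives $\ord S=\min(2e,N)$. But then $S$ is a nonzero polynomial of degree at most $N/2$. Thus $\ord S=2e\le N/2$.
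\end{proof}

\begin{proposition}\label{P:zero}
Let $f$ be a square root polynomial with $f(0)=0$. Then either $\deg f\ge(4p+1)/10$, or $p\equiv5\pmod8$ and $f$ is a Tonelli--Shanks polynomial.
\end{proposition}

\begin{proof}
The first alternative says that $n\ge4N/5$. So we may assume $n<N$ and apply Lemma \ref{L:DS}.

Suppose $4e<N$. The polynomial $R=D\,\theta S-2S\,\theta D$ has degree at most $N$. By \eqref{E:DS},
$$DR=D^2\,\theta S-S\,\theta(D^2)=z^N(\theta S-NS)-S^2\,\theta S.$$
The last term has order exactly $6e$, since $0<2e<p$. The term before it has order at least $N+2e>6e$. Hence $R$ is nonzero of order $5e$. It follows that $5e\le N$, that is, $n\ge4N/5$.

Suppose $4e=N$. Then $p\equiv5\pmod 8$ because $e$ is odd, and $\deg f=(3p+1)/8$. By Lemma \ref{L:DS}, $S=bz^{N/2}$ for some $b\ne0$. So
$$D^2=z^{N/2}\bigl(2b+(b^2+1)z^{N/2}\bigr).$$
A square has no simple roots, so $b^2=-1$. There are thus at most two choices for $S$, and two choices for $D$ once $S$ is fixed. The polynomial $\alpha=1+S+D$ determines the values of $f$ on the nonzero squares. These determine $f$, since $(3p+1)/8<N/2$. Hence at most four square root polynomials of degree $(3p+1)/8$ vanish at $0$. The four Tonelli--Shanks polynomials are distinct and have these properties, so $f$ is one of them.
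\end{proof}

\section{Square root polynomials of small degree}

\begin{theorem}[Theorem \ref{T:main}]
Let $p>5$ be a prime with $p\equiv1\pmod4$. Then $d(p)\ge3(p-1)/8$. If $p\equiv5\pmod8$, then $d(p)=(3p+1)/8$.
\end{theorem}

\begin{proof}
Let $f$ be a square root polynomial and let $n=2\deg f-1$. If $f(0)=0$, then $\deg f\ge(3p+1)/8$ by Proposition \ref{P:zero}. If $f(0)\ne0$, then $4n>3p-11$ by \eqref{E:first} and Proposition \ref{P:boundary}. Both sides are multiples of $4$, so $4n\ge3p-7$. In either case $8\deg f\ge3p-3$.

If $p\equiv5\pmod8$, then $3p-3\equiv4\pmod8$, and therefore $8\deg f\ge3p+1$. The polynomial \eqref{E:TS} attains this bound.
\end{proof}

\begin{theorem}[Theorem \ref{T:gap}]
Let $p>5$ be a prime with $p\equiv1\pmod4$. Let $f$ be a square root polynomial, not of Tonelli--Shanks type if $p\equiv5\pmod8$. Then $\deg f\ge(3/8+\varepsilon_0)p$ for $p>p_0$, where $\varepsilon_0>0$ and $p_0$ are absolute. If $f(0)=0$, then $\deg f\ge(4p+1)/10$.
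\end{theorem}

\begin{proof}
If $f(0)=0$, Proposition \ref{P:zero} gives $\deg f\ge(4p+1)/10>(3/8+1/40)p$. If $f(0)\ne0$ and $p$ is large, Proposition \ref{P:gap} gives $\deg f>n/2\ge(3/8+\varepsilon_1/2)p$. So we may take $\varepsilon_0=\min(1/40,\varepsilon_1/2)$.
\end{proof}

\begin{corollary}[Corollary \ref{C:robust}]
Let $p\equiv1\pmod4$, and let $f\in\F_p[X]$ be nonconstant. If $f(a)^2=a$ for all but $E$ of the nonzero squares $a$, then $8\deg f\ge3p-7-12E$.
\end{corollary}

\begin{proof}
The function $g=f(t^2)/t$ has odd degree $n=2\deg f-1\ge1$. It takes the value $\pm1$ at all but $2E$ points of $\F_p^*$. Theorem \ref{T:two} and Remark \ref{R:odd} give $8\deg f-4=4n\ge3p-11-12E$.
\end{proof}

\end{document}
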